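\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathbb{A}} \def\B{\mathbb{B}} \def\C{\mathbb{C}}
\def\M{\mathbb{M}} \def\X{\mathbb{X}} \def\TT{\mathcal{T}}
\def\sem{\setminus} \def\subs{\subseteq} \def\empt{\emptyset}
\def\kOCA{\textsc{$k$-OCA}}
\def\IBFC{\textsc{Intersecting Biset Family Cover}}

\title{Parameterized rooted node connectivity augmentation:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{$k$-Out-Connectivity Augmentation} (\kOCA), a graph has $k-1$ internally disjoint
paths from a root $s$ to each other node, and this number must be raised to $k$ by a cheapest
set of edges from a given list. Nutov (arXiv:2209.06695) states that \kOCA, and more generally
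the problem of covering an intersecting biset family, is solvable in time $9^p \cdot n^{O(1)}$,
where $p$ is the number of edges in an optimal solution. We show that the proof has an error,
and that the more general statement is false unless $\mathrm{FPT}=\mathrm{W}[1]$.
For \kOCA\ we give short self-contained proofs of the bound $9^p \cdot n^{O(1)}$ for $k \le 3$,
and of the bound $2^{O(p\log p)} \cdot n^{O(1)}$ for all $k$. Thus the problem is indeed fixed
parameter tractable. We do \emph{not} recover the bound $9^p \cdot n^{O(1)}$ for all $k$.
We show that it would imply a single exponential algorithm for subgraph isomorphism
with patterns of bounded degree.
\end{abstract}

\noindent\textbf{Keywords:} rooted connectivity, bisets, fixed parameter tractability

\section{Introduction}\label{s:intro}

Connectivity augmentation asks for the cheapest way to make a network more robust by adding edges.
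Most versions are NP-hard, so one looks for algorithms with running time $f(p)\cdot n^{O(1)}$,
where $n$ is the number of nodes and $p$ is the number of added edges.
Below, graphs are undirected, parallel edges are allowed, and costs are nonnegative.
A graph is \textbf{$k$-out-connected from $s$} if every other node is joined to $s$ by $k$
internally disjoint paths. We study the following problem, in which $k$ is part of the input.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\underline{\textsc{$k$-Out-Connectivity Augmentation}} (\kOCA)\\
\emph{Input:} A graph $G_0=(V,E_0)$ that is $(k-1)$-out-connected from $s$, and a set $E$ of
candidate edges with costs $c_e$.\\
\emph{Output:} A cheapest $J\subs E$ for which $G_0\cup J$ is $k$-out-connected from $s$.
\end{minipage}}\end{center}

For the edge connectivity version, Marx and V\'egh \cite{MV} obtained running time
$2^{O(p\log p)}\cdot n^{O(1)}$. Basavaraju et al.\ \cite{BFGM} improved this to $9^p\cdot n^{O(1)}$
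by a reduction to a Steiner tree problem with at most $2p$ terminals, and Nutov \cite{N2}
extended their reduction to $2$-connectivity.
The main theorem of \cite{N} asserts the bound $9^p\cdot n^{O(1)}$ for \kOCA\ with arbitrary $k$.

Our aim was a simpler proof of that theorem, and we reach it only in part.
The key lemma of \cite{N} is false: Section~\ref{s:hard} gives a counterexample with nine nodes
and $k=5$.\footnote{We refer throughout to the arXiv version \cite{N}. The abstract of the
proceedings version \cite{NESA} announces the same bound; we have not examined the proof given there.}
We prove the following two results in its place.

\begin{theorem}\label{t:small}
For $k\le 3$, \kOCA\ has an algorithm with running time $9^p\cdot n^{O(1)}$,
where $p$ is the size of an optimal solution.
\end{theorem}

\begin{theorem}\label{t:all}
Given $p$ and an instance of \kOCA\ with arbitrary $k$, a cheapest feasible solution among those
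with at most $p$ edges can be found, if one exists, in time $2^{O(p\log p)}\cdot n^{O(1)}$.
\end{theorem}

As in \cite{N}, we treat \kOCA\ as a covering problem. A \textbf{biset} $\A=(A,A^+)$ consists of an
\textbf{inner part} $A$ and an \textbf{outer part} $A^+$, with $A\subs A^+\subs V$.
Inclusion, intersection and union of bisets are taken in each part separately, and
$\A\sem\B=(A\sem B^+,A^+\sem B)$. An edge \textbf{covers} $\A$ if it joins $A$ to $V\sem A^+$.
The \textbf{cut} of $\A$ consists of the nodes in $A^+\sem A$ and the edges of $G_0$ that cover $\A$;
let $\kappa(\A)$ be its size. By Menger's theorem, $\kappa(\A)\ge k-1$ whenever $A\ne\empt$ and
$s\notin A^+$. Such a biset is \textbf{tight} if $\kappa(\A)=k-1$. By the same theorem, $J$ is feasible
iff it covers every member of the family $\TT$ of tight bisets.

A biset family is \textbf{intersecting} if it contains $\A\cap\B$ and $\A\cup\B$ for all members
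$\A,\B$ with $A\cap B\ne\empt$. This is the only structural property of $\TT$ used in \cite{N}.
Accordingly, the bound $9^p\cdot n^{O(1)}$ is claimed there for \IBFC, the problem of covering any
such family by a cheapest set of candidate edges. That claim cannot be repaired unless
$\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}\label{t:hard}
\IBFC\ is $\mathrm{W}[1]$-hard with respect to the solution size,
even if costs are unit and the family is listed explicitly.
\end{theorem}

For \kOCA\ with $k\ge4$ we neither prove nor refute the bound $9^p\cdot n^{O(1)}$.
The next theorem shows what a proof for all $k$ would have to achieve.

\begin{theorem}\label{t:si}
Suppose that \kOCA\ is solvable in time $2^{O(p)}\cdot n^{O(1)}$. Then for every fixed $\Delta$
one can decide in time $2^{O(m)}$ whether a given graph on $m$ nodes has a subgraph isomorphic
to a given graph of maximum degree at most $\Delta$.
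\end{theorem}

Exhaustive search solves this problem in time $2^{O(m\log m)}$, and we know of no single exponential
algorithm for it. See \cite{CFG} for the case of unbounded degree.

Sections \ref{s:small}--\ref{s:si} prove the four theorems in order. They use no lemma of \cite{N}.

\medskip

We close the Introduction with credits and related work. Taking the minimal tight bisets as
the at most $2p$ terminals of a Steiner tree instance is the idea of \cite{BFGM,N2,N}.
The simplification in Theorem~\ref{t:small} is to use reachability between nodes of $V$
instead of a separability relation between edges. This leads directly to a directed Steiner tree,
without the intermediate dominating set and group Steiner problems.
Parts (i) and (ii) of Lemma~\ref{l:uncross} are standard uncrossing (cf.\ \cite{F}), and
Lemma~\ref{l:reach} is in the spirit of the description of minimum cuts as closed sets of
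a digraph \cite{PQ}. The shortcuts between terminals in Section~\ref{s:all} are reminiscent of
the metric instances of \cite{MV}. Encoding a choice by a pair of intervals, as in
Section~\ref{s:hard}, is a known source of W[1]-hardness \cite{FHRV}.

For connectivity between all pairs of nodes, unit costs, and an arbitrary initial graph,
Carmesin and Ramanujan \cite{CR} proved fixed parameter tractability for $k\le4$.
Korhonen and Thorup \cite{KT} obtained time $2^{O(p\log(p+k))}\cdot n^{O(1)}$ for every $k$, and
Koana and Kumabe \cite{KK} gave a single exponential algorithm for $k=2$.
Theorem~\ref{t:all} concerns rooted augmentation by one, but it allows costs and its
exponential factor does not depend on $k$.

\section{Reduction to Directed Steiner Tree (Theorem~\ref{t:small})}\label{s:small}

We may assume that $\TT\ne\empt$. Of several parallel candidate edges we keep only a cheapest one.
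The value of $k$ is arbitrary unless we say otherwise.

\begin{lemma}\label{l:uncross}
Let $\A,\B$ be tight.
\begin{enumerate}[(i)]
\item If $A\cap B\ne\empt$, then $\A\cap\B$ and $\A\cup\B$ are tight.
\item If $A\not\subs B^+$ and $B\not\subs A^+$, then $\A\sem\B$ and $\B\sem\A$ are tight.
\item If $k\le3$ and $A^+\cap B\ne\empt$, then $\A\cup\B$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting the contribution of each node and each edge shows that $\kappa(\A)+\kappa(\B)=2(k-1)$
is an upper bound on both $\kappa(\A\cap\B)+\kappa(\A\cup\B)$ and $\kappa(\A\sem\B)+\kappa(\B\sem\A)$.
In (i) and (ii), both terms of the relevant sum are at least $k-1$, so both equal $k-1$.

In (iii) we may assume that $A\cap B=\empt$, by (i). Let $v\in A^+\cap B$; it belongs to the cut of $\A$.
In $G_0$ it has a neighbor $w\in A$, as otherwise deleting $v$ from $A^+$ would give a cut of size $k-2$.
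Since $w\notin B$, the cut of $\B$ contains $w$ or the edge $vw$. The cut of $\A\cup\B$ lies in the
union of the two cuts and contains none of $v,w,vw$. Hence $\kappa(\A\cup\B)\le2(k-2)\le k-1$.
\end{proof}

Let $\TT'=\TT\cup\{(V,V)\}$. Parts (i) and (iii) remain true with $\TT'$ in place of $\TT$.
An \textbf{arc} is an ordered pair $uv$ of nodes, with \textbf{tail} $u$; loops $uu$ are allowed.
An arc covers a biset if the underlying undirected edge does. In particular, a loop covers nothing.

\begin{definition}
For an arc $uv$, let $\M(uv)=(M(uv),M^+(uv))$ be the smallest member of $\TT'$ that has $u$ in its
inner part and $v$ in its outer part. It exists by Lemma~\ref{l:uncross}(i).
\end{definition}

By this definition, for every $\X\in\TT'$,
\begin{equation}\label{e:min}
\text{if $u\in X$ and $uv$ does not cover $\X$, then $\M(uv)\subs\X$.}
\end{equation}

One maximum flow computation finds $\M(uv)$. Split each node $x$ into $x^{\rm in},x^{\rm out}$,
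with capacity $1$ from $x^{\rm in}$ to $x^{\rm out}$ and infinite capacity back. Replace each edge
$xy$ of $G_0$ by unit capacity arcs $x^{\rm out}y^{\rm in}$ and $y^{\rm out}x^{\rm in}$.
Cuts of finite capacity then correspond to bisets, with capacity $\kappa$. We take the minimum cut from
$\{u^{\rm out},v^{\rm in}\}$ to $s^{\rm in}$ with the smallest source side if its capacity is $k-1$,
and $(V,V)$ otherwise.

The minimal tight bisets are the minimal ones among the bisets $\M(uu)$. Choose a node in the inner
part of each, and let $R$ be the set of these \textbf{terminals}. Then every member of $\TT'$ has
a terminal in its inner part. By Lemma~\ref{l:uncross}(i) the minimal tight bisets have disjoint
inner parts, so an edge covers at most two of them. Thus $|R|\le2|J|$ for every feasible $J$.

For $J\subs E$, let $\vec J$ consist of all loops and both orientations of each edge of $J$.
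Let $D_J$ be the digraph on $V$ in which $u\to x$ iff $x\in M(uv)$ for some $uv\in\vec J$.

\begin{lemma}\label{l:reach}
If every terminal reaches $s$ in $D_J$, then $J$ is feasible.
If $J$ is feasible, then every node reaches $s$ in $D_J$.
\end{lemma}
\begin{proof}
If $J$ does not cover a tight biset $\X$, then by \eqref{e:min} no arc of $D_J$ leaves $X$.
So a terminal in $X$ does not reach $s$.

Now suppose that the set $S$ of nodes reachable from some node $r$ misses $s$.
The bisets $\M(uv)$ with $u\in S$ and $uv\in\vec J$ have their inner parts in $S$, so they are tight.
List them by the distance from $r$ to $u$. Each inner part after the first meets an earlier one,
so their union is tight by Lemma~\ref{l:uncross}(i). Its inner part is $S$, and its outer part
contains every $J$-neighbor of $S$. Hence $J$ does not cover it.
\end{proof}

Given a feasible $J$, order $V$ linearly by distance to $s$ in $D_J$, breaking ties arbitrarily.
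For $u\ne s$ let $\pi(u)$ be the least out-neighbor of $u$ in $D_J$; then $\pi(u)<u$.
Choose an arc $a(u)\in\vec J$ with tail $u$ and $\pi(u)\in M(a(u))$, taking the loop whenever possible.
The next lemma says that an edge chosen by both of its ends takes them to the same node.

\begin{lemma}\label{l:same}
Let $k\le3$ and $u\ne v$. If $a(u)=uv$ and $a(v)=vu$, then $\pi(u)=\pi(v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:uncross}(iii), $\M(vu)\cup\M(uu)\in\TT'$, so this biset contains $\M(uv)$.
As $a(u)$ is not a loop, $\pi(u)\notin M(uu)$. Hence $\pi(u)\in M(vu)$, which gives
$\pi(v)\le\pi(u)$. The reverse inequality is symmetric.
\end{proof}

In \textsc{Directed Steiner Tree} we seek a cheapest subgraph of a digraph in which each of $q$
terminals reaches a root. The Dreyfus--Wagner algorithm \cite{DW} solves it in $3^q$ times
polynomial time. We use terminals $R$, root $s$, and the digraph on $V\cup(E\times V)$ with the arcs
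\begin{itemize}
\item $u\to x$ of cost $0$, whenever $x\in M(uu)$;
\item $u\to(e,x)$ of cost $0$, whenever $uv$ is an orientation of $e$ and $x\in M(uv)$;
\item $(e,x)\to x$ of cost $c_e$, for all $e\in E$ and $x\in V$.
\end{itemize}
Given a Steiner solution, let $J$ consist of the edges $e$ for which it uses some arc $(e,x)\to x$.
Then $J$ costs no more, and it is feasible by Lemma~\ref{l:reach}.
Conversely, given a feasible $J$, join each $u\ne s$ to $\pi(u)$: directly if $a(u)$ is a loop, and
through $(e,\pi(u))$ if $a(u)$ is an orientation of $e$. Every terminal then reaches $s$, and by
Lemma~\ref{l:same} each edge of $J$ is paid for at most once. So for $k\le3$ the two optima coincide.
Since $3^{|R|}\le9^p$, Theorem~\ref{t:small} follows.

\section{Arbitrary connectivity (Theorem~\ref{t:all})}\label{s:all}

For large $k$, the two ends of an edge may use it to reach different nodes. We will pay for the
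first use and replace the second by an arc between two terminals, which can be guessed.
The tool for this is the following counterpart of \eqref{e:min}, which lets us traverse arcs backwards.

\begin{lemma}\label{l:back}
Suppose that the arc $xy$ does not cover the tight biset $\X$.
If $X\not\subs M^+(xy)$ and $X^+$ meets $M(xy)$, then $x\in X^+$.
\end{lemma}
\begin{proof}
Suppose that $x\notin X^+$. Then $y\notin X$, as $xy$ does not cover $\X$.
The biset $\M(xy)$ is tight because $M^+(xy)\ne V$, so $\M(xy)\sem\X$ is tight by
Lemma~\ref{l:uncross}(ii). It has $x$ in its inner part and $y$ in its outer part,
yet it is strictly smaller than $\M(xy)$, a contradiction.
\end{proof}

\begin{definition}
A \textbf{scheme} is a sequence of arcs $a_1,\dots,a_\ell$ together with a rooted forest on
$\{1,\dots,\ell\}$. We write $\M_i=\M(a_i)$. The first $|R|$ arcs are the loops at the terminals,
and we identify each terminal with the index of its loop. Every other arc is declared either
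\textbf{paid}, and is then an orientation of an edge of $E$, or \textbf{free}, and is then a pair
of terminals. We require the following.
\begin{enumerate}[(A)]
\item If $j$ is the parent of $i$, then the tail of $a_j$ lies in $M_i$.
\item Every free arc $a_j=rt$ is assigned a paid arc $a_i=vu$, its \textbf{twin}, such that $j$ is an
ancestor of $r$ and $i$ is an ancestor of $t$. Let $P$ be the forest path from $r$ up to a child of $j$,
and $Q$ the forest path from $t$ up to a child of $i$. Then:
\begin{itemize}
\item all indices on $P$ and $Q$ are smaller than $j$;
\item $u\in M_h$ for the last index $h$ of $P$;
\item $t\notin M_h^+$ for all $h\in P$, and $r\notin M_h^+$ for all $h\in Q$.
\end{itemize}
\item If $i$ is a root, then $s\in M_i$.
\end{enumerate}
The \textbf{cost} of a scheme is the sum of the costs of its paid arcs.
\end{definition}

\begin{lemma}\label{l:sound}
The edges underlying the paid arcs of a scheme form a feasible solution.
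\end{lemma}
\begin{proof}
Suppose that no paid arc covers the tight biset $\X$. Some free arc must cover $\X$. Otherwise,
applying \eqref{e:min} and (A) along the path from a terminal in $X$ to its root would give
$s\in X$, by (C).

Let $a_j=rt$ be the first free arc that covers $\X$, and let $vu,P,Q$ be as in (B).
No arc on $P$ or $Q$ covers $\X$. By (A), $v\in M_h$ for the last index $h$ of $Q$. So the triples
$(r,P,u)$ and $(t,Q,v)$ play symmetric roles, and we may assume that $r\in X$ and $t\notin X^+$.

Going up $P$ with \eqref{e:min} gives $u\in X$. Hence $v\in X^+$, as $vu$ does not cover $\X$.
Thus $X^+$ meets $M_h$ for the last index $h$ of $Q$. Now go down $Q$. For each $h\in Q$ we have
$r\in X\sem M_h^+$. So if $X^+$ meets $M_h$, then it contains the tail of $a_h$ by Lemma~\ref{l:back},
and by (A) it meets $M_{h'}$ for the child $h'$ of $h$ on $Q$, if there is one.
At the loop $tt$ we obtain $t\in X^+$, a contradiction.
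\end{proof}

\begin{lemma}\label{l:complete}
For every feasible $J$ there is a scheme with $\ell\le4|J|$ whose paid arcs are orientations
of distinct edges of $J$.
\end{lemma}
\begin{proof}
We use the order on $V$ and the maps $\pi$ and $a$ defined after Lemma~\ref{l:reach}.
For each node $u$ fix a terminal $\rho(u)\in M(uu)$. Start with the terminal loops as one-node trees.
For a tree $T$ let $\M(T)=\bigcup_{i\in T}\M_i$, and call the least node in the inner part of $\M(T)$
the \textbf{leader} of $T$. We maintain (A), (B), and the invariant that the leader of a tree with root
$z$ lies in $M_z$. By (A) and Lemma~\ref{l:uncross}(i), $\M(T)\in\TT'$.

Take a tree $T$ whose leader $u$ is greatest, and let $z$ be its root. If $u=s$, then (C) holds and
we stop. Otherwise $\C=\M(T)$ is tight, and $r=\rho(u)\in M(uu)\subs M_z$.

If $r$ belongs to another tree, make $r$ the parent of $z$. The leader of that tree is at most $u$,
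so the invariant is kept.

If $r$ belongs to $T$, we \emph{extend at $u$}: we append an arc $a_j$ with $\pi(u)\in M_j$ and make
$j$ the parent of $z$. This keeps the invariant, as $\pi(u)<u$. To choose $a_j$, write $a(u)=uv$.
Since $\pi(u)\in M(uv)\sem C$, we have $v\notin C^+$. In particular, $uv$ is not a loop.
If its edge has not been paid for yet, let $a_j=uv$ be paid.

Otherwise a paid arc $a_i=vu$ was appended in an earlier extension at $v$. Let $T'$ be the tree extended
then, as it was just before that step, and put $\B=\M(T')$. The terminal $t=\rho(v)$ belongs to $T'$.
Let $a_j=rt$ be free, with twin $a_i$. The previous paragraph, applied to both extensions, gives
\[
\M(uu)\subs\C,\quad v\notin C^+,\qquad\qquad \M(vv)\subs\B,\quad u\notin B^+ .
\]
By Lemma~\ref{l:back} for $\C$ and the loop $vv$, the set $C^+$ misses $M(vv)$, so $t\notin C^+$.
Symmetrically, $r\notin B^+$. Since $P$ lies in $T$, $Q$ lies in $T'$, and $u\in M_z$, condition (B) holds.
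It continues to hold later, as parents never change.
Next, $v\in M^+(rt)$. This is trivial if $\M(rt)=(V,V)$, and otherwise it follows from Lemma~\ref{l:back}
for $\M(rt)$ and the loop $vv$, since $r\notin M^+(vv)$ and $t\in M(vv)$.
The inner parts of $\C$ and $\M(rt)$ share $r$, so $\C\cup\M(rt)$ lies in $\TT'$ and contains $\M(uv)$.
As $\pi(u)\notin C$, we get $\pi(u)\in M(rt)$, as required.

After an extension at $u$, the tree containing $\rho(u)$ always has a leader smaller than $u$.
So we extend at each node at most once, and only at ends of edges of $J$. Every other step reduces
the number of trees. The process therefore stops, with $\ell\le|R|+2|J|\le4|J|$.
\end{proof}

By Lemmas \ref{l:sound} and \ref{l:complete}, it suffices to find a cheapest scheme with $\ell\le4p$
and at most $p$ paid arcs. Enumerate $\ell$, the forest, the set of paid indices, the free arcs, and
the indices of their twins. There are $2^{O(p\log p)}$ possibilities.

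The paid arcs remain as variables, each with $2|E|$ possible values. Every condition in (A)--(C) involves
at most two variables. A condition with two variables ties a paid index either to its parent, if the
parent is paid, or to the twin of its parent, if the parent is free. So the constraint graph can be
oriented with out-degrees at most one, and each of its components has at most one cycle.
Treat each component separately. If it has a cycle, try all values of one variable on the cycle.
What is left is a forest, on which dynamic programming finds a cheapest assignment in polynomial time.
Theorem~\ref{t:all} follows.

\section{Hardness for intersecting biset families (Theorem~\ref{t:hard})}\label{s:hard}

We first locate the error in \cite[Section~2]{N}. There, $\A$ \emph{separates} an edge $e$ from an edge
$g$ (or from $s$) if $A^+$ contains both ends of $e$ and $A$ contains no end of $g$ (or misses $s$).
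A minimal biset contained in $\A$ may take the place of $e$. The key lemma says that $J$ covers all
members containing a minimal member $\C$ iff a chain of inseparable pairs leads from $\C$ to $s$.
It rests on part (ii) of the preceding lemma, whose proof infers from $A\cap B=\empt$ that an edge
inside $B^+$ has no end in $A$. This overlooks the nodes of $A\cap(B^+\sem B)$.

For a counterexample with $k=5$, join all pairs among $u,u',v,v'$ except $uv$. Join $u,u'$ to $z_1,z_2$,
join $v,v'$ to $z_3,z_4$, and join each $z_i$ to $s$ by five parallel edges. This graph is
$4$-out-connected from $s$. Its minimal tight bisets are $(\{u\},\{u\})$ and $(\{v\},\{v\})$. The bisets
\[
\A=(\{u,u'\},\{u,u',v,v',z_1,z_2\}),\qquad \B=(\{v,v'\},\{u,u',v,v',z_3,z_4\})
\]
are tight as well. The set $J=\{uv,u's,v's\}$ is feasible: $u$ has the five paths $uz_1s$, $uz_2s$, $uu's$,
$uv's$, $uvz_3s$, and $v$ is symmetric. Each minimal biset is inseparable only from $uv$.
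But $\B$ separates $uv$ from $u's$ and from $s$, and $\A$ separates it from $v's$. So no chain reaches $s$.
Also admitting pairs that are inseparable in the opposite order does not help: both minimal bisets
would then reach $s$ using only $uv$ and $u's$, which do not cover $\B$.

\medskip

To prove Theorem~\ref{t:hard} we reduce from \textsc{Grid Tiling with $\le$}. Its input consists of sets
$S_{ij}\subs[N]^2$ for $i,j\in[h]$, where $[N]=\{1,\dots,N\}$. One must choose pairs
$(a_{ij},b_{ij})\in S_{ij}$ with $a_{ij}\le a_{i+1,j}$ for $i<h$ and $b_{ij}\le b_{i,j+1}$ for $j<h$.
This problem is W[1]-hard with parameter $h$ \cite[Section~14.4]{book}.

Take one \emph{line} for each row and each column, with \emph{points} $N,N+1,\dots,hN$.
Let $I(i,a)$ be the interval of integers $\tau$ with $iN-a<\tau\le(i+1)N-a$. The only multiple of $N$
in it is $iN$, and there is no gap between $I(i,a)$ and $I(i+1,a')$ iff $a\le a'$.
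For each cell $(i,j)$ and each $(a,b)\in S_{ij}$, create a unit cost edge with two new ends.
One end is on the line of column $j$ and carries $I(i,a)$. The other is on the line of row $i$ and
carries $I(j,b)$. To cover all points by intervals we need an edge from each cell.
Hence $h^2$ edges suffice iff the tiling instance has a solution.
We may assume that each point lies in some interval of its line.

For a point $\tau$ of a line $L$, define a biset as follows. Its inner part consists of the ends on $L$
whose interval starts at or before $\tau$. The complement of its outer part consists of the mates of
those ends on $L$ whose interval finishes at or after $\tau$. These two sets are disjoint, since the
ends of an edge are on different lines. An edge covers this biset iff it has an end on $L$ whose
interval contains $\tau$. The bisets of one line form a chain, and bisets of different lines have
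disjoint inner parts. So the family is intersecting, and it has polynomial size.
Theorem~\ref{t:hard} follows.

\section{Reduction from subgraph isomorphism (Theorem~\ref{t:si})}\label{s:si}

We first build a graph in which augmentation amounts to covering the rows and columns of an
$a\times b$ grid by L-shaped pieces. For each row $i\in[a]$ take a clique $A_{ib}$ with nested subsets
$A_{i0}\subset\dots\subset A_{ib}$. For each column $j\in[b]$ take a clique $B_{aj}$ with nested subsets
$B_{0j}\subset\dots\subset B_{aj}$. These $a+b$ cliques are disjoint, and the sizes are
\[
|A_{ij}|=\binom{i+j}{i},\qquad |B_{ij}|=\binom{i+j}{i}.
\]
Call the sets $A_{ij}$ and $B_{ij}$ \textbf{prefixes}. The \textbf{level} of a node is the least $j$ with
the node in $A_{ij}$ if it is in row $i$, and the least $i$ with the node in $B_{ij}$ if it is in column $j$.
Join every node of row $i$ to every node of column $j$, except for the pairs in $A_{i,j-1}\times B_{i-1,j}$.

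Let $\Gamma(S)$ be the set of neighbors of $S$ outside $S$, and let $\Gamma[S]=S\cup\Gamma(S)$.
Then $\Gamma[A_{ij}]\sem\Gamma[A_{i,j-1}]=B_{i-1,j}$, which has size $|A_{ij}|-|A_{i,j-1}|$ by Pascal's rule.
So all prefixes of a row have the same number of neighbors, and likewise for a column.
Let $\nu$ be the number of nodes so far, and put $k=2\nu$. Join each clique completely to its own set
of new nodes, of the size that gives its prefixes exactly $k-1$ neighbors. Each such set has at least
$\nu$ nodes. Finally, turn all new nodes together with a root $s$ into a clique $K$.
This is the graph $G_0$. It has $2^{O(a+b)}$ nodes.

\begin{lemma}
The graph $G_0$ is $(k-1)$-out-connected from $s$, and an edge set is feasible iff it covers
$(S,\Gamma[S])$ for every prefix $S$.
\end{lemma}
\begin{proof}
Let $\X$ be a biset with $X\ne\empt$ and $s\notin X^+$. If $X$ meets $K$, then $\kappa(\X)\ge|K|-1\ge k$.
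Otherwise we use $\kappa(\X)\ge|\Gamma(X)|+|X^+\sem\Gamma[X]|$. If $X$ meets two cliques, then
$|\Gamma(X)|\ge2\nu=k$. If $X$ lies in one clique and $S$ is the least prefix containing it, then
$\Gamma[X]=\Gamma[S]$, and so $|\Gamma(X)|=k-1+|S\sem X|$. Thus $\kappa(\X)\ge k-1$, and equality
forces $X=S$ and $X^+\subs\Gamma[S]$. The biset $(S,\Gamma[S])$ is tight, and an edge that covers it
covers every such $\X$.
\end{proof}

We say that an edge covers the prefix $S$ if it covers $(S,\Gamma[S])$. For $0\le i'<i$ and $0\le j'<j$,
a \textbf{hook} with \textbf{corner} $(i,j)$, \textbf{top} $i'$ and \textbf{left end} $j'$ is an edge from a node
of level $j'$ in row $i$ to a node of level $i'$ in column $j$. It covers exactly the prefixes $A_{il}$
with $j'\le l<j$ and $B_{lj}$ with $i'\le l<i$. An \textbf{exit} is an edge from a clique node to $s$.
It covers exactly the prefixes that contain this node.

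Now let $H$ be the host graph and $F$ the pattern. After adding isolated nodes to $F$, we may assume that
both have node set $[m]$. Split the edges of $F$ greedily into $d\le2\Delta$ matchings. Let $\mu_g$ be the
permutation that swaps the ends of each edge of the $g$-th matching and fixes all other nodes.
Put $\beta_0=\mathrm{id}$ and $\beta_g=\mu_g\circ\beta_{g-1}$. A permutation $\sigma$ embeds $F$ into $H$ iff
\begin{equation}\label{e:emb}
\text{$\sigma(\beta_{g-1}(i))$ and $\sigma(\beta_g(i))$ are equal or adjacent in $H$,
for all $i\in[m]$ and $g\in[d]$.}
\end{equation}
Take $a=2m$ and $b=(d+1)m$. For $i,x\in[m]$ and $0\le g\le d$, the candidate edges are:
\begin{itemize}
\item an \emph{upper} hook with corner $(i,gm+x)$, top $0$, and left end $(g-1)m+x$;
\item a \emph{lower} hook with corner $(m+i,gm+x)$, top $\beta_g(i)$, and left end $(g-1)m+y$,
for each $y$ that is equal or adjacent to $x$ in $H$;
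\item an exit at level $dm+x$ of every row, and an exit at level $m+i$ of every column.
\end{itemize}
For $g=0$ the left ends are $0$ instead. The cost of an edge is the number of prefixes it covers.
So the optimum equals the number of prefixes iff some edge set covers each prefix exactly once.

In such an exact cover, each row has one hook for each $g$, followed by an exit, and each of these
edges after the first starts at the corner of the previous one. Likewise, each column has one upper hook,
one lower hook and an exit. Hence the corners in row $i\le m$ are in the columns $gm+\sigma(i)$ for
a single value $\sigma(i)$. The map $\sigma$ is a permutation, since each column has one upper hook.
The top of a lower hook is the row of the upper hook in its column. So the corners in row $m+i$ are in the
columns $gm+\sigma(\beta_g(i))$, and the left ends of these hooks yield \eqref{e:emb}.
Conversely, if $\sigma$ satisfies \eqref{e:emb}, then the hooks just described are candidate edges,
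and with the corresponding exits they form an exact cover.

An exact cover has $p=a+3b=O(m)$ edges, and $n=2^{O(m)}$. If $F$ embeds into $H$, then the assumed
algorithm returns an exact cover in time $2^{O(p)}\cdot n^{O(1)}=2^{O(m)}$.
We run it for that long and accept iff it does so. Theorem~\ref{t:si} follows.

\begin{thebibliography}{99}

\bibitem{BFGM} M.~Basavaraju, F.~V. Fomin, P.~A. Golovach, P.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Parameterized algorithms to preserve connectivity. In \emph{ICALP}, 2014.

\bibitem{CR} J.~Carmesin and M.~S. Ramanujan.
Augmenting to 4-vertex connectivity is fixed-parameter tractable. In \emph{SODA}, 2026.

\bibitem{CFG} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a.
Tight lower bounds on graph embedding problems. arXiv:1602.05016, 2016.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk,
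and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs. \emph{Networks}, 1:195--207, 1971.

\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoretical Computer Science}, 410:53--61, 2009.

\bibitem{F} A.~Frank.
Rooted $k$-connections in digraphs. \emph{Discrete Applied Mathematics}, 157:1242--1254, 2009.

\bibitem{KK} T.~Koana and S.~Kumabe.
A single-exponential FPT algorithm for 2-vertex-connectivity augmentation. arXiv:2608.03830, 2026.

\bibitem{KT} T.~Korhonen and M.~Thorup.
Connectivity augmentation is fixed-parameter tractable. arXiv:2605.11757, 2026.

\bibitem{MV} D.~Marx and L.~A. V\'egh.
Fixed-parameter algorithms for minimum-cost edge-connectivity augmentation.
\emph{ACM Transactions on Algorithms}, 11(4), 2015.

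\bibitem{N2} Z.~Nutov. 2-node-connectivity network design. arXiv:2002.04048, 2020.

\bibitem{N} Z.~Nutov.
Parameterized algorithms for node connectivity augmentation problems. arXiv:2209.06695, 2022.

\bibitem{NESA} Z.~Nutov.
Parameterized algorithms for node connectivity augmentation problems.
In \emph{ESA}, LIPIcs 308, pages 92:1--92:12, 2024.

\bibitem{PQ} J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications.
\emph{Mathematical Programming Study}, 13:8--16, 1980.

\end{thebibliography}
\end{document}
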